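\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Lip{{\rm Lip}_c}

\begin{document}

\title[Stable solutions to nonlocal equations in $\R^2$]{A short proof of 1D symmetry for stable solutions to nonlocal equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ros-Oton and Sire: bounded stable solutions to $Lu=f(u)$ in $\R^2$, where $L$ is a nonlocal operator with kernel $K$, are 1D. The proof inserts one family of test functions in the stability inequality. It uses no positive solution of the linearized equation, no Harnack inequality, and no strong maximum principle. It also extends the theorem to all even, nonnegative, nonintegrable kernels with finite second moment.
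\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the 1D symmetry of bounded stable solutions to
\begin{equation}\label{pb}
Lu=f(u)\quad\textrm{in }\R^2,
\end{equation}
where $f$ is locally Lipschitz and
\begin{equation}\label{L}
Lu(x)={\rm PV}\int_{\R^2}\bigl(u(x)-u(x+y)\bigr)K(y)\,dy.
\end{equation}

For $L=-\Delta$ this is the planar case of De Giorgi's conjecture, which was settled by Ghoussoub and Gui \cite{GG} with a Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. For $L=(-\Delta)^s$, it was proved by means of the extension problem in \cite{CSM,SV,CS}.

General compactly supported kernels were treated by Ros-Oton and Sire \cite{RS}; see also \cite{HRSV}. They first construct a positive solution $\varphi$ of the linearized equation, through eigenvalue and Dirichlet problems in large balls and a Harnack inequality. Then they derive an equation for $\partial_{x_i}u/\varphi$ and prove a Liouville theorem for it, using the Harnack inequality again.

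Two other approaches are known. Fazly and Sire \cite{FS} test the stability inequality with $|\nabla u|\eta$, where $\eta$ is a logarithmic cutoff, for kernels comparable to a fractional one near the origin. Cinti, Serra and Valdinoci \cite{CSV} bound the interaction between the positive and negative parts of a directional derivative. They do this for stable sets and kernels that are positive near the origin, and their method was applied to the fractional Allen--Cahn equation in \cite{GL,CCS}.

Our aim is to prove the theorem of \cite{RS} directly from the stability inequality. We test it with
\[\bigl|\eta\,\partial_eu-t\xi\bigr|,\]
where $\xi\geq0$ is a fixed bump function, and we let first $\eta\to1$ and then $t\downarrow0$. For $t=0$ this is the idea of the last two approaches, and it gives no information at points where $\partial_eu=0$. The term $t\xi$ makes the same inequality see these points. We find at once that the set $\{\partial_eu>0\}$ does not interact with its complement, and the theorem follows. Thus $\varphi$, the quotient, the Harnack inequality and the strong maximum principle all disappear from the proof, and no pointwise lower bound on $K$ is needed.

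The use of $\eta\,\partial_eu$ as a ``null sequence'' is borrowed from criticality theory; see Pinchover \cite{P}. Related results on the positivity of limits of null sequences can be found in \cite{LP,KPP,Sch}. Nothing from these works is used below.

\subsection*{Assumptions on the kernel}

Let $C_b^\infty$ denote the smooth functions on $\R^2$ that are bounded together with each of their derivatives. We need two hypotheses.
\begin{itemize}
\item[(A1)] $K\geq0$, $K(y)=K(-y)$, and $\int_{\R^2}|y|^2K(y)\,dy<\infty$.

\item[(A2)] There are $\alpha>0$ and $C$ such that, for all $w\in C^\infty_b$,
\[\|w\|_{C^\alpha(B_{1/2})}\leq C\bigl(\|Lw\|_{L^\infty(B_1)}+\|w\|_{L^\infty(\R^2)}\bigr).\]
\end{itemize}
They are contained in hypotheses (H1) and (H3) of \cite{RS}, respectively. That paper also assumes that $K$ has compact support, a Harnack inequality (H2), and a compact embedding; we drop all three. Observe that (A2) forces $\int K=\infty$, since otherwise it fails for $w=\sin(Nx_1)$ with $N$ large. In particular, $K$ is not zero a.e.

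Equations are understood in the sense of distributions, which covers classical and weak solutions. As $f$ is only Lipschitz, $f'(u)$ stands for a bounded measurable function that equals $f'(u(x))$ whenever this derivative exists. Any such choice is allowed.

\begin{defi}\label{defi}
A bounded solution $u$ to \eqref{pb} is \emph{stable} if
\[\int_{\R^2}f'(u)\psi^2\leq\frac12\int_{\R^2}\int_{\R^2}\bigl(\psi(x)-\psi(z)\bigr)^2K(x-z)\,dx\,dz\]
for all $\psi\in C^\infty_c(\R^2)$.
\end{defi}

The following statement contains \cite[Theorem 1.2]{RS}.

\begin{thm}\label{thm1}
Assume (A1)-(A2), and let $f$ be locally Lipschitz. Then every bounded stable solution $u$ to \eqref{pb} has the form $u(x)=w(x\cdot a)$ with $a\in\mathbb S^1$.
\end{thm}

In \cite{RS} stability is also defined by the existence of a positive solution to the linearized equation. That definition is covered too, and so are monotone solutions.

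\begin{cor}\label{cor1}
Assume (A1)-(A2), let $f$ be locally Lipschitz, and let $u$ be a bounded solution to \eqref{pb}. If $L\varphi=f'(u)\varphi$ has a bounded solution $\varphi>0$, or if $\partial_eu>0$ for some direction $e$, then $u$ is 1D.
\end{cor}

Section \ref{sec2} contains the whole proof of Theorem \ref{thm1}, and Section \ref{sec3} deduces Corollary \ref{cor1}. Section \ref{sec4}, which is not needed for these results, shows that (A2) can be weakened to $\int K=\infty$.

\section{Proof of the main result}\label{sec2}

We write $d\mu=K(x-z)\,dx\,dz$, and $\Lip$ for the Lipschitz functions on $\R^2$ with compact support. Given $c\in L^\infty(\R^2)$, set
\[Q(\psi)=\frac12\iint\bigl(\psi(x)-\psi(z)\bigr)^2d\mu-\int c\,\psi^2,\qquad\psi\in\Lip.\]
This is finite by (A1). If $Q\geq0$ on $C^\infty_c(\R^2)$, then $Q\geq0$ on $\Lip$, by mollification and dominated convergence.

We denote by $w_\delta$ the convolution of $w$ with a standard mollifier. If $w$ and $g$ are bounded and $Lw=g$, then $w_\delta\in C^\infty_b$ and $Lw_\delta=g_\delta$ pointwise. Finally, symmetrizing in $x$ and $z$ gives the usual formula
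\begin{equation}\label{parts}
\int\zeta\,Lw=\frac12\iint\bigl(w(x)-w(z)\bigr)\bigl(\zeta(x)-\zeta(z)\bigr)d\mu,\qquad w\in C^\infty_b,\ \zeta\in\Lip.
\end{equation}

The theorem rests on two propositions, which use only (A1). The first is where the dimension matters.

\begin{prop}\label{Step1}
Let $v$ be a bounded solution to $Lv=cv$ in $\R^2$. Then there are $\psi_j\in\Lip$ such that
\begin{equation}\label{null}
\psi_j\to v\quad\textrm{a.e.}\qquad\textrm{and}\qquad\limsup_{j\to\infty}Q(\psi_j)\leq0.
\end{equation}
\end{prop}

The second is where stability is used.

\begin{prop}\label{Step2}
Assume that $Q\geq0$ and that $K$ is not zero a.e. If \eqref{null} holds for some $\psi_j\in\Lip$, then either $v>0$ a.e. or $v\leq0$ a.e.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Step1}]
Let $w\in C^\infty_b$ and $\eta\in\Lip$. The identity
\[(ap-bq)^2=(a-b)(ap^2-bq^2)+ab(p-q)^2\]
and \eqref{parts} with $\zeta=\eta^2w$ give
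\[Q(\eta w)=\int\eta^2w\,(Lw-cw)+\frac12\iint w(x)w(z)\bigl(\eta(x)-\eta(z)\bigr)^2d\mu.\]
Since $\|\eta(\cdot+y)-\eta\|_{L^2}\leq|y|\,\|\nabla\eta\|_{L^2}$, the last term is at most
\[\frac12\,\|w\|_{L^\infty}^2\,\|\nabla\eta\|_{L^2}^2\int|y|^2K(y)\,dy.\]

For $j\geq2$, let $\eta_j=\min\{1,(2-\log|x|/\log j)^+\}$. Then $\eta_j=1$ in $B_j$ and $\|\nabla\eta_j\|_{L^2}^2=2\pi/\log j$. Taking $w=v_\delta$, we obtain
\[Q(\eta_jv_\delta)\leq\int\eta_j^2\,v_\delta\bigl((cv)_\delta-c\,v_\delta\bigr)+\frac{C}{\log j},\]
with $C$ independent of $j$ and $\delta$. By dominated convergence, the integral is less than $1/j$ for some $\delta_j<1/j$. The functions $\psi_j=\eta_jv_{\delta_j}$ satisfy \eqref{null}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Step2}]
Since $(a-b)^2-(|a|-|b|)^2=4(a^+b^-+a^-b^+)$, every $\psi\in\Lip$ satisfies
\begin{equation}\label{key}
4\iint\psi^+(x)\,\psi^-(z)\,d\mu=Q(\psi)-Q(|\psi|)\leq Q(\psi).
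\end{equation}
Fix $0\leq\xi\in C^\infty_c(\R^2)$ and $t>0$, and take $\psi=\psi_j-t\xi$. As $Q$ is a nonnegative quadratic form, $Q(\psi)\leq2Q(\psi_j)+2t^2Q(\xi)$. Hence \eqref{key}, \eqref{null} and Fatou's lemma yield
\[2\iint(v-t\xi)^+(x)\,(v-t\xi)^-(z)\,d\mu\leq t^2Q(\xi).\]
Let $A=\{v>0\}$. For $z\notin A$ we have $(v-t\xi)^-(z)\geq t\xi(z)$. Dividing by $t$ and letting $t\downarrow0$, we get by monotone convergence
\[\iint_{A\times A^c}v(x)\,\xi(z)\,d\mu=0.\]
Since $\xi\geq0$ is arbitrary, $\mu(A\times A^c)=0$.

Now let $k=\min\{K,1\}$ and $m=\int k\in(0,\infty)$. From $\mu(A\times A^c)=0$ we see that $k*\chi_A=0$ a.e. in $A^c$ and $k*\chi_A=m$ a.e. in $A$. But $k*\chi_A$ is continuous, because $k\in L^1$. So it takes only the values $0$ and $m$, and is constant. Thus $A$ or $A^c$ is a null set.
\end{proof}

We will apply these propositions to $v=\partial_eu$. For this we need the gradient bound, which is stated in \cite{RS} as a consequence of the H\"older estimate. For completeness we prove it, by a variant of the standard argument with increments.

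\begin{lem}\label{lip}
Assume (A1)-(A2). Every bounded solution $u$ to \eqref{pb} is globally Lipschitz, and $L(\partial_eu)=f'(u)\,\partial_eu$ for every direction $e$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $f$ on $[-\|u\|_{L^\infty},\|u\|_{L^\infty}]$. By (A2) and translation invariance, there is $r>0$ such that, for all $w\in C^\infty_b$ and $M>0$,
\begin{equation}\label{osc}
|w|\leq M,\ \ |Lw|\leq\Lambda M\ \textrm{ in }\R^2\quad\Longrightarrow\quad|w(x)-w(z)|\leq\tfrac M4\ \textrm{ for }|x-z|\leq r.
\end{equation}
Let $h\in\R^2$ be such that $M=\|u(\cdot+h)-u\|_{L^\infty}>0$. Then \eqref{osc} applies to $w=u_\delta(\cdot+h)-u_\delta$. If $\delta$ is small, $|w(x_0)|\geq3M/4$ at some point $x_0$, so in $\overline{B_r(x_0)}$ the function $w$ has one sign and $|w|\geq M/2$. With $N=\lfloor r/|h|\rfloor+1$,
\[2\|u\|_{L^\infty}\geq|u_\delta(x_0+Nh)-u_\delta(x_0)|=\Bigl|\sum_{i=0}^{N-1}w(x_0+ih)\Bigr|\geq\frac{rM}{2|h|}.\]
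Hence $M\leq C|h|$ with $C$ independent of $h$, and $u$ is Lipschitz.

The chain rule for Lipschitz functions \cite[Theorem 2.1.11]{Z} states that $\nabla(f(u))=f'(u)\nabla u$ a.e., where the product is zero wherever $\nabla u=0$. Since $L$ commutes with $\partial_e$, the equation for $\partial_eu$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $c=f'(u)$, so that $Q\geq0$. Choose a unit vector $e$ orthogonal to $\int_{B_1}\nabla u$, and let $v=\partial_eu$. By Lemma \ref{lip}, Propositions \ref{Step1} and \ref{Step2} apply to both $v$ and $-v$. Neither function is positive a.e., because $\int_{B_1}v=0$. Therefore $v\leq0$ and $-v\leq0$ a.e. Thus $\partial_eu=0$, and $u$ depends only on $x\cdot a$, where $a\in\mathbb S^1$ is orthogonal to $e$.
\end{proof}

\section{A criterion for stability}\label{sec3}

Corollary \ref{cor1} needs only the easy implication between the two notions of stability. Its proof is the well-known Picone inequality; see, e.g., \cite{FS}.

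\begin{lem}\label{picone}
Assume (A1). If $L\varphi=c\varphi$ has a bounded solution $\varphi>0$, then $Q\geq0$.
\end{lem}

\begin{proof}
For $a,b>0$ we have $(a-b)(p^2/a-q^2/b)\leq(p-q)^2$, the difference being $(bp-aq)^2/(ab)$. Given $\psi\in C^\infty_c(\R^2)$, formula \eqref{parts} with $w=\varphi_\delta$ and $\zeta=\psi^2/\varphi_\delta$ therefore gives
\[\int\frac{(c\varphi)_\delta}{\varphi_\delta}\,\psi^2\leq\frac12\iint\bigl(\psi(x)-\psi(z)\bigr)^2d\mu.\]
The quotient is bounded by $\|c\|_{L^\infty}$ and tends to $c$ a.e. as $\delta\to0$. Hence $Q(\psi)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\partial_eu>0$, Lemma \ref{lip} allows us to take $\varphi=\partial_eu$. So in both cases $u$ is stable by Lemma \ref{picone}, and Theorem \ref{thm1} applies.
\end{proof}

\section{Removing assumption (A2)}\label{sec4}

We used (A2) only to know that $K$ is not zero a.e. and to get \eqref{osc}. The next lemma thus shows that Theorem \ref{thm1} and Corollary \ref{cor1} hold for every nonintegrable kernel satisfying (A1).

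\begin{lem}
Assume (A1) and $\int K=\infty$. Then for every $\Lambda\geq0$ there is $r>0$ such that \eqref{osc} holds.
\end{lem}

\begin{proof}
Let $k=\min\{K,N\}$, with $N$ so large that $m=\int k>16\Lambda$. We claim that
\begin{equation}\label{max}
m\|g\|_{L^\infty}\leq\|Lg\|_{L^\infty}+\|k*g\|_{L^\infty}\qquad\textrm{for all }g\in C^\infty_b.
\end{equation}
We may assume that $\sup g=\|g\|_{L^\infty}$. Given $\varepsilon>0$, choose $x$ with $g(x)\geq\sup g-\varepsilon$. Then
\[\begin{split}
Lg(x)-mg(x)+k*g(x)&=\frac12\int\bigl(2g(x)-g(x+y)-g(x-y)\bigr)(K-k)(y)\,dy\\
&\geq-\int\min\bigl\{\varepsilon,\|D^2g\|_{L^\infty}|y|^2\bigr\}K(y)\,dy.
\end{split}\]
The last integral tends to $0$ with $\varepsilon$, which proves \eqref{max}.

Now let $|w|\leq M$ and $|Lw|\leq\Lambda M$. Applying \eqref{max} to $g=w(\cdot+y)-w$, we find
\[m\|w(\cdot+y)-w\|_{L^\infty}\leq2\Lambda M+\|k(\cdot+y)-k\|_{L^1}M.\]
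It suffices to choose $r$ so that $\|k(\cdot+y)-k\|_{L^1}\leq m/8$ for $|y|\leq r$.
\end{proof}

\end{document}
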